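\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\GL}{\on{GL}} \nc{\SO}{\on{SO}} \nc{\Sp}{\on{Sp}}
\nc{\ind}{\on{ind}} \nc{\Ind}{\on{Ind}} \nc{\Hom}{\on{Hom}} \nc{\End}{\on{End}}
\nc{\gr}{\on{gr}} \nc{\tr}{\on{tr}} \nc{\Ker}{\on{Ker}}
\nc{\BC}{\mathbb C}
\nc{\CS}{\mathcal S} \nc{\CW}{\mathcal W} \nc{\CP}{\mathcal P}
\nc{\bJ}{\mathbf J} \nc{\bH}{\mathbf H} \nc{\be}{\mathbf e}
\nc{\fA}{\mathfrak A} \nc{\fP}{\mathfrak P} \nc{\fo}{\mathfrak o} \nc{\fp}{\mathfrak p}
\nc{\fh}{\mathfrak h} \nc{\fm}{\mathfrak m} \nc{\fn}{\mathfrak n} \nc{\fb}{\mathfrak b}
\nc{\bb}{\bar\beta}

\begin{document}

\title[Self-dual cuspidal representations and twists of rank $N-1$]
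{The Adrian--Stevens conjecture for self-dual cuspidal representations
of the group $\GL(2N)$ over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field whose residue field has odd cardinality $q$, and let
$N\geq3$ be odd. Adrian and Stevens conjectured that a self-dual cuspidal representation of
$\GL(2N,F)$ of given parity is determined by its $\gamma$-factors twisted by $\GL(i,F)$, $i<N$.
We prove this when the denominator of the depth differs from $N$. When the denominator equals $N$
the conjecture fails: exactly $(q+1)/2$ cuspidal representations share these $\gamma$-factors.
We obtain the corresponding statements for $\Sp(2N)$ and $\SO(2N+1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Converse theorems for local fields}
A cuspidal (that is, irreducible supercuspidal) representation $\pi$ of $\GL(n,F)$ over a
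non-archimedean local field $F$ can be recovered from its twisted $\gamma$-factors. We write
$\pi\sim_m\pi'$ if
\[
\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)
\]
for all cuspidal representations $\tau$ of $\GL(i,F)$, $1\leq i\leq m$. Let $M(\pi)$ be the least
$m\geq1$ such that every cuspidal $\pi'\sim_m\pi$ is isomorphic to $\pi$. Jacquet's conjecture
$M(\pi)\leq\lfloor n/2\rfloor$ was proved by Chai~\cite{Cha} and Jacquet--Liu~\cite{JL}. The bound
is attained when the residue characteristic $p$ exceeds $n$, see~\cite{ALST} and~\cite{A}.

Adrian--Stevens~\cite[Conjecture 1.4]{AS} predicted that self-duality saves one twist. Namely, if
$N$ is odd and $p>N$, then two self-dual cuspidal representations of $\GL(2N,F)$ of the same parity
(symplectic or orthogonal) with $\pi\sim_{N-1}\pi'$ should be isomorphic. They showed that this would
lower the bound in the converse theorem for generic cuspidal representations of $\Sp(2N,F)$ and
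$\SO(2N+1,F)$ from $N$ to $N-1$.

In this paper we settle the conjecture, for all odd $p$ and all odd $N\geq3$. The answer depends only
on the depth of $\pi$, written as a fraction in lowest terms (Theorem~\ref{main}). If its denominator
differs from $N$, then $M(\pi)\leq N-1$, and nothing has to be assumed about the self-duality of
$\pi'$. If the denominator equals $N$, then the class of $\pi$ under $\sim_{N-1}$ consists of exactly
$(q+1)/2$ representations, where $q$ is the cardinality of the residue field. They are all self-dual
of the same parity. The second case occurs for every $F$ and $N$, and for both parities. Thus the
conjecture is false as stated, and so are its consequences for $\Sp(2N)$ and $\SO(2N+1)$.
Theorem~\ref{classical} lists all the exceptions for these groups.

The positive part comes from improvements of Jacquet's bound which involve no self-duality and hold for
all $p$ and $q$. To a cuspidal representation of positive depth we attach a divisor $\ell$ of $n$, the
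degree of the leading term of its simple stratum. If $n/\ell\geq3$ is odd, then
\[
M(\pi)\leq\frac{n-\ell}{2}
\]
(Theorem~\ref{odd}). If $\ell=n=2N$, we describe the class of $\pi$ under $\sim_{N-1}$ completely
(Theorem~\ref{one}). If $n=2N\geq4$ and $\pi$ has depth zero, then $M(\pi)\leq N-1$
(Theorem~\ref{zero}).

Bounds below $\lfloor n/2\rfloor$ were known for a few families of small depth. One has $M(\pi)=1$ in
depth $1/n$~\cite{BH3}, and in depth zero when $q$ is large compared with $n$~\cite{NZ}.
Adrian--Horzepa--Luo~\cite{AHL} treat $\ell=n=ef$ in depth $1/e$, assuming $p\nmid n$ and
$q>(f-1)^2$. For odd $f\geq3$ their bound is at most $n/3$. On these families the known bounds are at
least as good as ours. Our smallest counterexamples are among the middle cuspidal representations of
Luo--Stevens~\cite{LS1,LS2}, who characterized them by twists of ranks $1$ and $N$.

The proofs start from the idea used by Finkelberg--Kazhdan~\cite{FK} to calculate $\Gamma$-functions
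over a two-dimensional local field. The inducing representation is {\em special}: it stays irreducible
on the mirabolic subgroup. Moreover, the whole group is the product of the mirabolic subgroup and an
elliptic torus. So a $\Gamma$-function records the action of one element of the torus, which in~\cite{FK}
is a linear polynomial in the generator of a quadratic extension. We use this to compare two
representations $\pi,\pi'$ on their common Kirillov space. Irreducibility forces the torus of $\pi$ to
act in $\pi'$ as it does in $\pi$ up to a scalar, one congruence subgroup at a time. The twists of rank
at most $m$ show that this scalar is $1$ on ratios of elements of a certain $(m+1)$-dimensional subspace.
What remains is linear algebra in a graded field. We never have to match the types of $\pi$ and $\pi'$,
so wild ramification causes no difficulty.

Section~\ref{reminder} collects the facts we use. In Section~\ref{small} we set up the comparison and
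prove the three converse theorems. We apply them to self-dual representations, and conclude with
the classical groups.

\subsection{Acknowledgments}
For $\GL(n,F)$, the irreducibility of types on the mirabolic subgroup and the resulting Whittaker
functions are due to S.~Gelfand~\cite{G}, Bushnell--Henniart~\cite{BH1} and
Pa\v sk\=unas--Stevens~\cite{PS}. Examples with equal $\gamma$-factors were obtained in the tame case
in~\cite{ALST,A,AS} by twisting with a character trivial on polynomials of small degree; the
construction in Proposition~\ref{twist} is a version of this on the side of $\GL(n)$. The conductor
argument in the proof of Lemma~\ref{Galois} is Heiermann's~\cite{H}.

\section{Reminder on cuspidal representations of $\GL(n,F)$}
\label{reminder}

\subsection{Setup}
Let $\fo\subset F$ be the ring of integers, $\varpi$ a uniformizer, and $k$ the residue field, of
cardinality $q$ and characteristic $p$. Until \S\ref{selfdual} the prime $p$ is arbitrary. We fix an
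additive character $\psi$ of $F$ trivial on $\varpi\fo$ and nontrivial on $\fo$.

The group $G=\GL(n,F)$, $n\geq3$, acts on the right on the space of rows $F^n$, with basis
$\be_1,\ldots,\be_n$. Let $V_j$ be the span of the last $j$ basis vectors. Let $Z$ be the center,
$P$ the stabilizer of $\be_n$ (the mirabolic subgroup), and $U=U_n$ the group of upper unitriangular
matrices, with the character $\psi(u)=\psi(\sum u_{i,i+1})$. We embed $\GL(i,F)$ into the upper left
corner of $G$, and set
\[
\alpha_i=\begin{pmatrix}0&1_{n-i}\\1_i&0\end{pmatrix},\qquad
S_m=\{g\in G:\be_ng^{-1}\in V_{m+1}\}=\bigcup_{0\leq i\leq m}U\alpha_iZP.
\]

By~\cite{GK}, every cuspidal representation of $G$ restricts to the same irreducible representation
$\CS=\ind_U^P\psi$ of $P$. We realize all of them on $\CS$. Thus $\pi(g)=\pi'(g)$ for $g\in P$, and
isomorphic representations become equal. The evaluation $\lambda\colon\CS\to\BC$ at $1$ is, up to a
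scalar, the only Whittaker functional.

\subsection{$\gamma$-factors}
\label{gamma}
For an irreducible generic $\tau$, the factor $\gamma(s,\pi\times\tau,\psi)$ is the product of the
corresponding factors over the cuspidal support of $\tau$~\cite{JPS}. If $\pi\sim_1\pi'$, then $\pi$
and $\pi'$ have the same central character~\cite[Corollary 2.7]{JNS}. They also have the same depth,
since the conductor of $\pi$ is $n(1+\on{depth}\pi)$.

Let $\tau$ be an irreducible generic representation of $\GL(i,F)$, $i<n$, let $W$ be a
$\psi^{-1}$-Whittaker function of $\tau$, and let $v\in\CS$. One of the functional equations
of~\cite[Theorem 2.7]{JPS} reads, for $\on{Re}s\ll0$,
\begin{equation}
\label{FE}
\int_{U_i\backslash\GL(i,F)}\lambda(\pi(\alpha_ih)v)\,W(h)\,|\det h|^{s-1+\frac{n-i}2}\,dh
=\gamma(s,\pi\times\tau,\psi)\,I(s,v,W).
\end{equation}
Here $I$ is a zeta integral which involves only the values of $v$ on $P$. So it does not depend
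on $\pi$. It is nonzero for some $v$ and $W$.

\begin{lem}
\label{Chen}
Let $1\leq m<n$. Then $\pi\sim_m\pi'$ if and only if $\lambda\circ\pi(g)=\lambda\circ\pi'(g)$ for all
$g\in S_m$.
\end{lem}

\begin{proof}
The direct implication is~\cite[Proposition 3.1]{Che}, see also~\cite[\S3]{JL}. The converse follows
from~\eqref{FE}.
\end{proof}

\subsection{Special representations}
\label{types}
By~\cite{BK}, a cuspidal representation has the form $\pi=\ind_\bJ^G\Lambda$ for an extended maximal
simple type $(\bJ,\Lambda)$, unique up to conjugacy. In depth zero we take $\bJ=Z\cdot\GL(n,\fo)$, and
$\Lambda$ extends the inflation of a cuspidal representation of $\GL(n,k)$.

In positive depth the type is attached to a simple stratum $[\fA,a,0,\beta]$. Here $E=F[\beta]$ is a
field, with ramification index $e$ and residue degree $f$, the group $E^\times$ normalizes the
hereditary order $\fA$ of period $e$, and $a=-v_E(\beta)$. The depth of $\pi$ is $a/e$. We put
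$r=n/[E:F]$. Let $\fP$ be the radical of $\fA$, and $U^i(\fA)=1+\fP^i$. The annihilator of $\fP^i$ for
the pairing $\psi(\tr(YY'))$ is $\fP^{1-i}$. We need the following properties~\cite[Chapters 3, 6]{BK}.

(a) The group $U^a(\fA)$ lies in $\bJ$ and acts in $\Lambda$ via
$\psi_\beta(1+Y)=\psi(\tr(\beta Y))$.

(b) If $r=1$, then $\bJ=E^\times J^1$, where $J^1=\bJ\cap U^1(\fA)$.

(c) If $r=1$ and $\beta$ is minimal, then $J^1=(1+\fp_E)\,U^{\lfloor(a+1)/2\rfloor}(\fA)$.

Write $a/e=a_0/e_0$ in lowest terms, and let $y\in k_E^\times$ be the residue of
$\varpi^{a_0}\beta^{e_0}$. Its minimal polynomial $\varphi_\pi$ over $k$ depends only on
$\pi$~\cite[\S6.1]{BHK}. We set
\[
\ell=\ell(\pi)=e_0\cdot\deg\varphi_\pi,
\]
and call $n/\ell$ the {\em index} of $\pi$. Clearly $\ell$ divides $[E:F]$, so $r$ divides the index.
The index is $1$ if and only if $r=1$ and $\beta$ is minimal, that is, $\gcd(a,e)=1$ and $k_E=k(y)$.
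These are the minimax representations of~\cite{ALSX}.

Let $X\subset\CS$ be the finite-dimensional space of $\Lambda$, and let $Q=\bJ\cap P$. The next lemma
says that $\Lambda$ is special, cf.~\cite{BH1,PS}.

\begin{lem}
\label{special}
Suppose that $\pi$ has depth zero, or that it has positive depth and $r=1$.

\textup{(1)} We have $G=P\bJ$ and $\CS=\ind_Q^PX$. The space $\Hom_Q(X,\CS)$ is one-dimensional.

\textup{(2)} After conjugating the type we have $\lambda|_X\ne0$; in depth zero no conjugation is needed.
If $\lambda|_X\neq0$, then $\lambda\circ\pi(g)|_X=0$ for all $g\notin U\bJ$.
\end{lem}

\begin{proof}
(1) The group $\bJ$ is transitive on nonzero rows, so $G=P\bJ$. Mackey's formula gives
$\CS=\ind_Q^PX$, and then $\Hom_Q(X,\CS)=\End_P(\CS)=\BC$.

(2) The space $\CS$ is the direct sum of the translates of $X$, and $\lambda$ is nonzero on one of them.
The sum of the translates $\pi(g)X$ over one double coset in $U\backslash G/\bJ$ is $U$-stable. By the
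uniqueness of $\lambda$, exactly one of these sums carries a Whittaker functional. In depth zero the
trivial double coset does, because cuspidal representations of $\GL(n,k)$ are generic.
\end{proof}

From now on we choose the type so that $\lambda|_X\ne0$.

\section{Twists of rank less than $n/2$}
\label{small}

\subsection{Two actions of $\bJ$}
\label{two}
In this subsection and the next one, $\pi$ has positive depth and $r=1$. We identify $E$ with $F^n$ by
$x\mapsto\be_nx$. Then $F=V_1\subset V_2\subset\ldots\subset V_n=E$ is a flag in $E$, and $\fP^i$ consists
of the operators which raise $v_E$ by at least $i$. Let
\[
\gr E=\bigoplus_{i}\gr^iE,\qquad \gr^iE=\fp_E^i/\fp_E^{i+1},
\]
and let $\bar x$ be the leading term of $x\in E^\times$. The nonzero homogeneous elements of $\gr E$ form
the group $(\gr E)^\times=E^\times/(1+\fp_E)=\bJ/J^1$. The leading terms of the elements of $V_j$ span a
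graded subspace $A_j\subset\gr E$ of dimension $j$ over $\gr F$. Every nonzero homogeneous element of
$A_j$ is such a leading term.

Consider all the ratios of nonzero homogeneous elements of $A_{m+1}$. We denote by
$\Sigma_m\subset\gr E$ their additive span, and by $\Gamma_m\subset(\gr E)^\times$ the group they
generate. Note that $\Sigma_m$ is a graded $\gr F$-subspace.

Fix a cuspidal $\pi'\sim_m\pi$. Let $\bH$ be the set of $j\in\bJ$ such that
\[
\pi'(j)|_X=\xi(j)\,\pi(j)|_X
\]
for some scalar $\xi(j)$. Since $X$ is stable under $\pi(\bJ)$, the set $\bH$ is a group and $\xi$ is a
character of it. Put $J^i=\bJ\cap U^i(\fA)$. Then $\Ker\xi$ contains $Q$, and it contains $J^i$ for
large $i$. Let $\kappa\geq0$ be the least integer such that $J^{\kappa+1}\subset\Ker\xi$.

\begin{lem}
\label{scalar}
\textup{(1)} If $j\in\bJ$ and $j^{-1}Qj\subset QJ^{\kappa+1}$, then $j\in\bH$. In particular,
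$\bH=\bJ$ if $\kappa=0$, and $\bH\supset J^\kappa$ if $\kappa>0$.

\textup{(2)} If $x,x'\in V_{m+1}$ are nonzero and $x'/x\in\bH$, then $\xi(x'/x)=1$.

\textup{(3)} If $\kappa>0$, then $z\mapsto\xi(1+z)$, $z\in\fp_E^\kappa$, defines a nontrivial additive
character $\xi_\kappa$ of $\gr^\kappa E$. It is trivial on $\Sigma_m\cap\gr^\kappa E$.
\end{lem}

\begin{proof}
(1) Consider $D=\pi'(j)\pi(j)^{-1}\colon X\to\CS$. For $g\in Q$ we have $j^{-1}gj\in\Ker\xi$, so on $X$
\[
\pi'(g)D=\pi'(j)\pi'(j^{-1}gj)\pi(j)^{-1}=\pi'(j)\pi(j^{-1}gj)\pi(j)^{-1}=D\pi(g).
\]
Thus $D\in\Hom_Q(X,\CS)$, and $D$ is a scalar by Lemma~\ref{special}(1). An element of $E^\times J^1$
fixing $\be_n$ lies in $J^1$, so $Q\subset J^1$. The last assertion follows, since $J^1$ is normal in
$\bJ$ and $[J^\kappa,J^1]\subset J^{\kappa+1}$.

(2) Both $x^{-1}$ and $x'^{-1}$ lie in $S_m$. Put $z=x'/x$. By Lemma~\ref{Chen}, on $X$ we have
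\[
\lambda\pi(x^{-1})=\lambda\pi'(x'^{-1})\pi'(z)=\xi(z)\,\lambda\pi(x'^{-1})\pi(z)
=\xi(z)\,\lambda\pi(x^{-1}).
\]
This functional is nonzero on $X$, so $\xi(z)=1$.

(3) For $j\in J^\kappa$ we have $\be_nj=\be_nx$ with $x\in1+\fp_E^\kappa$, and then $jx^{-1}\in Q$. Hence
$J^\kappa\subset Q\cdot(1+\fp_E^\kappa)$, and $\xi_\kappa\neq1$ by the minimality of $\kappa$. If
$x,x'\in V_{m+1}$ and $v_E(x'/x)=\kappa$, then (2) applied to $x$ and $x+x'$ gives
$\xi_\kappa(\bar x'/\bar x)=1$.
\end{proof}

For a character $\xi$ of $\bJ/J^1=(\gr E)^\times$ we put $\pi_\xi=\ind_\bJ^G(\Lambda\otimes\xi)$.

\begin{prop}
\label{twist}
The representations $\pi_\xi$, where $\xi$ runs over the characters of $(\gr E)^\times/\Gamma_m$, are
cuspidal, pairwise nonisomorphic, and satisfy $\pi_\xi\sim_m\pi$. Every cuspidal $\pi'\sim_m\pi$ with
$\kappa=0$ is one of them.
\end{prop}

\begin{proof}
Since $\xi$ is trivial on $Q$, the restriction of $\pi_\xi$ to $P$ is $\ind_Q^PX=\CS$. So $\pi_\xi$ is
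irreducible, hence cuspidal, and in its realization on $\CS$ an element $j\in\bJ$ acts on $X$ by
$\xi(j)\pi(j)$. In particular $\pi_\xi$ determines $\xi$.

We have $S_mP=S_m$, and $X$ generates $\CS$ under $P$. So by Lemma~\ref{Chen} it suffices to compare
$\lambda\pi_\xi(g)$ and $\lambda\pi(g)$ on $X$, for $g\in S_m$. By Lemma~\ref{special}(2) both vanish
unless $g=uj$ with $u\in U$ and $j\in\bJ$. In that case $j\in S_m$, so $j^{-1}\in Qx$ for a nonzero
$x\in V_{m+1}$. Hence $\xi(j)=1$, and the two functionals agree.

If $\kappa=0$, then $\pi'$ contains $\Lambda\otimes\xi$ by Lemma~\ref{scalar}(1), so $\pi'\simeq\pi_\xi$.
The character $\xi$ is trivial on $\Gamma_m$ by Lemma~\ref{scalar}(2).
\end{proof}

\subsection{The graded flag}
Let $L=(\gr F)[\bb]\subset\gr E$. All its nonzero homogeneous elements are invertible, and
$1,\bb,\ldots,\bb^{\ell-1}$ is a basis of $L$ over $\gr F$.

\begin{lem}
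\label{flag}
We have $\bb A_j\subset A_{j+1}$ for $j<n$. For $j\leq\ell$ the space $A_j$ is spanned by
$1,\bb,\ldots,\bb^{j-1}$. For all $j\leq n/\ell$ the space $A_{\ell j}$ is an $L$-module.
\end{lem}

\begin{proof}
Let $\fb$ (resp.\ $\fn$) be the space of upper (resp.\ strictly upper) triangular matrices. Let $\nu$ be
the matrix with $\nu_{i+1,i}=1$ and all other entries zero, so that $\psi(1+Y)=\psi(\tr(\nu Y))$ for
$Y\in\fn$. Since $\lambda|_X\ne0$, the characters $\psi$ and $\psi_\beta$ agree on $U\cap U^a(\fA)$. Thus
$\beta-\nu$ annihilates $\fn\cap\fP^a$, that is, $\beta-\nu\in\fb+\fP^{1-a}$. Choose
$\beta'\in(\nu+\fb)\cap(\beta+\fP^{1-a})$. It maps $V_j$ to $V_{j+1}$, and it multiplies leading terms by
$\bb$. This proves the first assertion, and the second one follows since $1\in A_1$.

Suppose that $A_{\ell j}\neq\gr E$ is an $L$-module, and pick a homogeneous
$x\in A_{\ell j+1}\smallsetminus A_{\ell j}$. Then $Lx\cap A_{\ell j}=0$, and $Lx\subset A_{\ell j+\ell}$
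by the first assertion. Comparing the dimensions we get $A_{\ell j+\ell}=A_{\ell j}\oplus Lx$. The last
assertion follows by induction.
\end{proof}

\subsection{Converse theorem, odd index}
\label{odd index}
For $r>1$ we pass to the Weil group $\CW_F$ by the local Langlands correspondence, which preserves the
twisted $\gamma$-factors. Let $\CP\subset\CW_F$ be the wild inertia subgroup. A representation is
{\em tame} if it is trivial on $\CP$. We use the following two facts.

First, let $\vartheta$ be an irreducible representation of $\CP$, with stabilizer $\CW_K\subset\CW_F$.
It extends to a representation $\rho$ of $\CW_K$. The map $\sigma\mapsto\Ind_{K/F}(\rho\otimes\sigma)$ is
a bijection from the irreducible tame representations of $\CW_K$ to the irreducible representations of
$\CW_F$ containing $\vartheta$~\cite[\S1]{BH2}. If $\Ind_{K/F}(\rho\otimes\sigma)$ is the parameter of
$\pi$, then $[K:F]\dim\rho=[E:F]$ and $\dim\sigma=r$~\cite[\S6]{BH2}.

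Second, let $Y$ be a representation of $\CW_K$ with $Y^\CP=0$. By~\cite[Th\'eor\`eme 4.6]{DH} there is
$c(Y)\in K^\times$ such that for any tame $\sigma,\sigma'$ of the same dimension
\begin{equation}
\label{DH}
\frac{\gamma(s,\sigma\otimes Y,\psi_K)}{\gamma(s,\sigma'\otimes Y,\psi_K)}
=\frac{\det\sigma}{\det\sigma'}\,(c(Y)),\qquad \psi_K=\psi\circ\tr_{K/F}.
\end{equation}

\begin{lem}
\label{Galois}
Let $t=[E:F]\geq2$, and suppose that $r=n/t\geq3$ is odd. Then $M(\pi)\leq(n-t)/2$.
\end{lem}

\begin{proof}
Let $\pi'\sim_m\pi$ with $m=t(r-1)/2\geq t$. Let $\phi=\Ind_{K/F}(\rho\otimes\sigma)$ and $\phi'$ be the
parameters of $\pi$ and $\pi'$.

We first show that $\phi'$ contains $\vartheta$. Put $\tau_0=\Ind_{K/F}\rho$, of dimension $t$. The
representations $\phi\otimes\tau_0^\vee$ and $\phi'\otimes\tau_0^\vee$ have no inertia invariants and have
equal $\gamma$-factors, hence equal Swan conductors. In terms of the ramification groups $\CW_F^u$ this
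means that
\[
\int_0^\infty\left(\dim\Hom_{\CW_F^u}(\tau_0,\phi)-\dim\Hom_{\CW_F^u}(\tau_0,\phi')\right)du=0.
\]
By Clifford's theorem, the restrictions of two irreducible representations of $\CW_F$ to $\CW_F^u$ are
either disjoint or proportional. So for $u>0$ the first dimension equals
$r\dim\End_{\CW_F^u}(\tau_0)$, and the second one is either the same or zero. Hence the second one is
nonzero for almost all $u$. For small $u>0$ the groups $\CW_F^u$ and $\CP$ have the same image in
$\tau_0\oplus\phi'$. Thus $\phi'=\Ind_{K/F}(\rho\otimes\sigma')$ with $\sigma'$ tame irreducible of
dimension $r$.

Put $\eta=\det\sigma/\det\sigma'$. For an irreducible representation $\tau$ of $\CW_F$, write
$\rho\otimes\tau|_{\CW_K}=Y_0\oplus Y_+$, where $Y_0$ is the space of $\CP$-invariants. By inductivity in
degree zero and~\eqref{DH},
\begin{equation}
\label{ratio}
\frac{\gamma(s,\phi\otimes\tau,\psi)}{\gamma(s,\phi'\otimes\tau,\psi)}
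=\eta(c(Y_+))\,\frac{\gamma(s,\sigma\otimes Y_0,\psi_K)}{\gamma(s,\sigma'\otimes Y_0,\psi_K)}.
\end{equation}
If $\dim\tau<t$, then $Y_0=0$, and so $\eta(c(Y_+))=1$. The same formula with $\eta,1$ in place of
$\sigma,\sigma'$ now shows that the $t$-dimensional representations $\Ind_{K/F}(\rho\otimes\eta)$ and
$\Ind_{K/F}\rho$ have the same $\gamma$-factors for all twists of rank less than $t$. By the converse
theorem~\cite{Cha,JL} they are isomorphic. Hence $\eta=1$.

Let $\mu$ be an irreducible representation of $\CW_K$ with $\dim\mu\leq(r-1)/2$. We claim that
$\gamma(s,\sigma\otimes\mu,\psi_K)=\gamma(s,\sigma'\otimes\mu,\psi_K)$. If $\mu$ is not tame, this
is~\eqref{DH}. If $\mu$ is tame, apply~\eqref{ratio} to $\tau=\Ind_{K/F}(\rho^\vee\otimes\mu)$, for which
$\dim\tau\leq m$ and $Y_0=\mu$. The converse theorem for $\GL(r,K)$ gives $\sigma\simeq\sigma'$.
\end{proof}

\begin{thm}
\label{odd}
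Let $\pi$ be a cuspidal representation of $\GL(n,F)$ of positive depth whose index $n/\ell$ is odd and
at least $3$. Then $M(\pi)\leq(n-\ell)/2$.
\end{thm}

\begin{proof}
For $\ell=1$ this is Jacquet's bound, so let $\ell\geq2$. The number $r$ divides the index, so it is odd.
If $r\geq3$ we apply Lemma~\ref{Galois}, where $t\geq\ell$.

Let $r=1$. Write $n/\ell=2h+1$ and $m=\ell h$. By Lemma~\ref{scalar}(3) and Proposition~\ref{twist}, it
suffices to show that every nonzero homogeneous $z\in\gr E$ lies in $\Sigma_m$ and in $\Gamma_m$.

By Lemma~\ref{flag}, $B=A_m$ is an $L$-module containing $L$, and $B'=A_{m+\ell}=B\oplus Lx$ with a
homogeneous $x\in A_{m+1}$. So every homogeneous element of $B'$ can be moved into $A_{m+1}$ by a nonzero
homogeneous factor from $L$. Since $2\dim_LB'=2h+2>\dim_L\gr E$, the graded space $zB'\cap B'$ is nonzero.
Thus $z=b/b'$ with homogeneous $b,b'\in B'$. As $L\subset A_{m+1}$, we get $z\in\Gamma_m$.

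We may multiply $b$ and $b'$ by a common homogeneous factor from $L$. If $b'\in B$, we arrange that
$b\in A_{m+1}$, and then $z\in\Sigma_m$. If $b'\notin B$, we arrange that $b'\in A_{m+1}$. Then
$b=cb'+b''$ with homogeneous $c\in L$ and $b''\in B$, and $z=c/1+b''/b'\in\Sigma_m$.
\end{proof}

\subsection{Converse theorem, index one}
Now $\ell=n=ef$. Thus $\gcd(a,e)=1$, the element $y=\bar\varpi^a\bb^e$ generates $k_E$ over $k$, and $A_j$
is the space of polynomials in $\bb$ of degree less than $j$. We keep the notation of \S\ref{two}.

\begin{lem}
\label{depth}
We have $\kappa\leq a$.
\end{lem}

\begin{proof}
Suppose that $\kappa>a$. Let $\fm$ be the space of matrices with zero last row, and put
\[
\fh=\fP^\kappa+(\fm\cap\fP^a),\qquad\fh^+=\fP^{\kappa+1}+(\fm\cap\fP^{a+1}).
\]
In $\pi'$, the group $1+\fh=(P\cap U^a(\fA))\,U^\kappa(\fA)$ acts on $X$ by a character $\chi$. It equals
$\psi_\beta$ on the first factor and $\xi$ on the second one. It is trivial on $1+\fh^+$, and
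$\fh^2\subset\fh^+$. So $Y\mapsto\chi(1+Y)$ is an additive character of $\fh$.

The depth of $\pi'$ is $a/e$. Hence $\pi'$ is spanned by vectors fixed by groups $1+\fP'^{\,a'+1}$, where
$\fP'$ is the radical of a hereditary order of period $e'$, and $a'/e'=a/e$. One of these vectors has a
nonzero projection to the $\chi$-eigenspace. So $\chi$ is trivial on $1+(\fh\cap\fP'^{\,a'+1})$ for some
such $\fP'$. Therefore $\chi(1+Y)=\psi(\tr(\delta Y))$ with $\delta\in\fP'^{-a'}$. All the eigenvalues of
$\delta$ have valuation $v_F\geq-a/e$.

The difference $\delta-\beta$ annihilates $\fm\cap\fP^a$. So $\delta=\beta'+\Delta$, where
$\beta'\in\beta+\fP^{1-a}$ and $\Delta$ annihilates $\fm$. The latter means that
$x\Delta=\epsilon(x)\be_n$ for a linear form $\epsilon$ on $F^n$. Since $\Delta$ has rank at most one,
\[
\frac{\det(1-T\delta)}{\det(1-T\beta')}=1-\sum_{j\geq0}\epsilon(\be_n\beta'^j)\,T^{j+1}.
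\]
The eigenvalues of $\beta'\in\fP^{-a}$ also have valuation at least $-a/e$. Hence
$v_F(\epsilon(\be_n\beta'^j))\geq-(j+1)a/e$, that is,
\[
v_E(\be_n\beta'^j\Delta)\geq v_E(\be_n\beta'^j)-a.
\]
The leading terms $\bb^j$ of the vectors $\be_n\beta'^j$, $0\leq j<n$, form a basis of $\gr E$. It follows
that $\Delta\in\fP^{-a}$. Then $\delta\in\fP^{-a}$, and $\xi=\chi$ is trivial on $U^\kappa(\fA)=J^\kappa$.
This contradicts the minimality of $\kappa$.
\end{proof}

\begin{lem}
\label{generate}
If $f\neq2$, the nonzero polynomials in $y$ over $k$ of degree less than $f/2$ generate $k_E^\times$.
\end{lem}

\begin{proof}
For odd $f$, every element of $k_E^\times$ is a ratio of two such polynomials, by a dimension count. Let
$f=2h\geq4$, and let $C'\subset C=k_E^\times/k^\times$ be the subgroup they generate. By a dimension count,
every element of $C$ has the form $b(y)/b'(y)$ with $b,b'$ monic, $\deg b\leq h$ and $\deg b'<h$. If it is
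not in $C'$, then $b$ is irreducible of degree $h$. There are at most $q^h/h$ such $b$. So
\[
|C\smallsetminus C'|\leq\frac{q^h}{h}\cdot\frac{q^h-1}{q-1}<\frac12\cdot\frac{q^{2h}-1}{q-1}=\frac{|C|}2,
\]
and $C'=C$.
\end{proof}

\begin{thm}
\label{one}
Let $\pi$ be a cuspidal representation of $\GL(2N,F)$, $N\geq2$, of positive depth and index one.

\textup{(1)} If $f\ne2$, then $M(\pi)\leq N-1$.

\textup{(2)} If $f=2$, the cuspidal representations $\pi'\sim_{N-1}\pi$ are exactly the $\pi_\xi$, where
$\xi$ runs over the characters of
\[
(\gr E)^\times/\langle(\gr F)^\times,\bb\rangle\simeq k_E^\times/\langle k^\times,y\rangle.
\]
They are pairwise nonisomorphic.
\end{thm}

\begin{proof}
Put $m=N-1$. The group $(\gr E)^\times$ is generated by $(\gr F)^\times$, $\bb$ and $k_E^\times$. The space
$A_N$ contains $\bb$ and the polynomials in $y$ of degree less than $f/2$. So for $f\ne2$
Lemma~\ref{generate} gives $\Gamma_m=(\gr E)^\times$. For $f=2$ the degrees of $1,\bb,\ldots,\bb^{N-1}$ are
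distinct modulo $e=N$, so $\Gamma_m=\langle(\gr F)^\times,\bb\rangle$. By Proposition~\ref{twist}, it remains
to prove that $\kappa=0$ for every cuspidal $\pi'\sim_m\pi$.

Suppose that $\kappa>0$. The space $\Sigma_m$ contains $\bb^j$ for $|j|<N$. Together with either of
$\bb^{\pm N}$, these elements form a basis of $\gr E$. So by Lemma~\ref{scalar}(3), for both signs,
\begin{equation}
\label{missing}
\xi_\kappa\text{ is nontrivial on }(\gr F)\bb^{\pm N}\cap\gr^\kappa E.
\end{equation}

Let first $f\geq3$, so that $e<N$. Put $z_j=\bb^j/(1+y)$. Then $z_{N-e}\in\Sigma_m$, and
$z_j+\bar\varpi^az_{j+e}=\bb^j\in\Sigma_m$ for $|j|<N$. Hence $\Sigma_m$ contains the $f$ elements
$z_{-N+e},z_{-N+2e},\ldots,z_N$. Their span over $\gr F$ is $(\gr F)k_E\bb^N$. So $\bb^N\in\Sigma_m$, which
contradicts~\eqref{missing}.

Now let $f\leq2$, so that $e\in\{N,2N\}$. By~\eqref{missing}, $\kappa\equiv aN\pmod e$, so $N$ divides
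$\kappa$. Lemma~\ref{depth} gives $2\leq N\leq\kappa\leq a$. If $a=2$, then $N=2$ and $e$ is even, which is
impossible. Thus $a\geq3$, and $J^1\subset(1+\fp_E)U^2(\fA)$ by \S\ref{types}(c). An element of this group
fixing $\be_n$ lies in $U^2(\fA)$. So $Q\subset J^2$, and Lemma~\ref{scalar}(1) gives
\[
J^{\kappa-1}\subset\bH.
\]
Choose $i$ with $-ai\equiv1\pmod e$ and $0<|i|<N$. Let $\pm$ be the sign of $i$, and put $i'=\pm N-i$. Then
$0<|i'|<N$, and $i'$ has the same sign as $i$. Any nonzero $z\in(\gr F)\bb^{\pm N}\cap\gr^\kappa E$ factors as
$z=z'z''$, with $z'\in(\gr F)\bb^i$ of degree $1$ and $z''\in(\gr F)\bb^{i'}$ of degree $\kappa-1$. Put
$\bar b=1$ if $i>0$, and $\bar b=\bb^{N-1}$ if $i<0$. The elements $\bar b,\bar bz',\bar bz''$ lie in $A_N$.
We lift them to $b,b',b''\in V_N$, and put $u=b'/b$, $w=b''/b$. The two ratios
\[
\frac{b+b''}{b}=1+w,\qquad\frac{b+b'+b''}{b+b'}=1+\frac{w}{1+u}
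\]
lie in $J^{\kappa-1}$. By Lemma~\ref{scalar}(2), $\xi$ is trivial on both. Their quotient is
$1+uw/(1+u+w)$, so $\xi_\kappa(z)=1$. This contradicts~\eqref{missing}.
\end{proof}

\subsection{Converse theorem, depth zero}
Here Fourier inversion on $k^n$ replaces the action of the torus.

\begin{thm}
\label{zero}
Let $\pi$ be a cuspidal representation of $\GL(2N,F)$, $N\geq2$, of depth zero. Then $M(\pi)\leq N-1$.
\end{thm}

\begin{proof}
Let $n=2N$ and $\pi'\sim_{N-1}\pi$. Then $\pi'$ has depth zero and the same central character as $\pi$. Let
$\sigma,\sigma'$ be the corresponding cuspidal representations of $\GL(n,k)$, and suppose that
$\sigma\not\simeq\sigma'$. By~\cite{G}, both restrict to the irreducible representation
$\Ind_{U(k)}^{P(k)}\psi$. The same holds with $P$ replaced by the stabilizer $P^*$ of the first basis column.
By Lemma~\ref{special}(1), $\sigma$ and $\sigma'$ act on the same subspace $X\subset\CS$. They agree on
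$P(k)$ and on the center, and they are unitary for the same inner product. Let $v\in X$ be a
$(U(k),\psi)$-eigenvector of norm $1$. We rescale $\lambda$ so that $\lambda|_X=\langle\cdot,v\rangle$.

We define a function $R\colon k^n\to\End X$ by
\[
R(0)=0,\qquad R(\be_ng^{-1})=\sigma(g)\sigma'(g)^{-1}.
\]
It satisfies $R(xg^{-1})=\sigma(g)R(x)\sigma'(g)^{-1}$. By Lemma~\ref{Chen}, $\langle R(x)v,v\rangle=1$ for
nonzero $x\in V_N(k)$. The set $V_{N+1}(k)\smallsetminus V_N(k)$ is a single orbit of $U(k)Z(k)$. So on it
$\langle R(x)v,v\rangle$ takes the constant value
\[
c=\langle v_1',v_1\rangle,\qquad v_1=\sigma(\alpha_N)^{-1}v,\quad v_1'=\sigma'(\alpha_N)^{-1}v.
\]
We will show that $\on{Re}c<0$ and that $\on{Re}c\geq0$.

For a column $z$ put $\widehat R(z)=\sum_xR(x)\psi(xz)$. Then
$\widehat R(gz)=\sigma(g)\widehat R(z)\sigma'(g)^{-1}$. In particular $\widehat R(0)=0$. For $z\ne0$ the
operator $\widehat R(z)^*\widehat R(z)$ commutes with the image under $\sigma'$ of a conjugate of $P^*(k)$. So
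it is a scalar, and this scalar does not depend on $z$. By the Plancherel formula it equals $q^n$. Thus
$\|\widehat R(z)\|=q^N$. Poisson summation gives
\[
\Big\|\sum_{x\in V_{N+1}(k)}R(x)\Big\|=q^{1-N}\Big\|\sum_{z\in V_{N+1}(k)^\perp}\widehat R(z)\Big\|
\leq q\,(q^{N-1}-1).
\]
Taking the matrix coefficient at $v$ we get $q^N-1+(q^{N+1}-q^N)\on{Re}c\leq q^N-q$. Hence $\on{Re}c<0$.

Now consider $H=\GL(N,k)\subset P(k)$. We claim that $v_1-v_1'$ is orthogonal to every vector $w$ in a
noncuspidal isotypic component of $X|_H$. For $h\in\GL(N,F)$ put
\[
D(h)=\lambda(\pi(\alpha_Nh)w)-\lambda(\pi'(\alpha_Nh)w).
\]
By Lemma~\ref{special}(2) and the Iwasawa decomposition, $D$ is supported on $U_N\GL(N,\fo)$. On $\GL(N,\fo)$
it equals $\langle\sigma(h)w,v_1-v_1'\rangle$. Suppose that $D\ne0$. A nonzero smooth $(U_N,\psi)$-equivariant
function with compact support modulo $U_N$ pairs nontrivially with a Whittaker function of some irreducible
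generic representation $\tau$ of $\GL(N,F)$~\cite[\S3]{JSh}. By the choice of $w$, this $\tau$ contains the
inflation of a noncuspidal irreducible representation of $H$. So $\tau$ is not cuspidal, and
$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)$ by \S\ref{gamma}. Then the pairing vanishes
by~\eqref{FE}. This contradiction proves the claim.

For $h\in H$ the element $\alpha_Nh\alpha_N^{-1}=\on{diag}(1_N,h)$ lies in $P^*(k)$. In
$\Ind_{U(k)}^{P^*(k)}\psi$ the vector $v$ is supported on $U(k)$. So $\langle\sigma(h)v_1,v_1\rangle$ equals
$\psi(h)$ for $h\in U_N(k)$, and vanishes otherwise. Hence, for a cuspidal representation $\mu$ of $H$, the
$\mu$-isotypic component of $v_1$ has squared norm
\[
\frac{\dim\mu\cdot|U_N(k)|}{|H|}=\frac1{q^N-1}.
\]
There are at most $(q^N-1)/N$ such $\mu$. So the cuspidal component of $v_1$ has norm at most $N^{-1/2}$, and
the same is true for $v_1'$. By the claim,
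\[
2-2\on{Re}c=\|v_1-v_1'\|^2\leq4/N\leq2.
\]
Hence $\on{Re}c\geq0$. This contradiction shows that $\sigma\simeq\sigma'$, and so $\pi\simeq\pi'$.
\end{proof}

\subsection{Self-dual representations}
\label{selfdual}
From now on $p$ is odd, and $N\geq3$ is odd. The parity of a self-dual cuspidal representation is that of its
Langlands parameter.

\begin{lem}
\label{parity}
Let $\pi$ be a self-dual cuspidal representation of $\GL(2N,F)$ of positive depth.

\textup{(1)} If $e_0$ is odd, then $\varphi_\pi$ is an even polynomial. In all cases the index of $\pi$ is odd.

\textup{(2)} If $r=1$, then $\pi$ is symplectic if and only if its central character is trivial.
\end{lem}

\begin{proof}
(1) The contragredient $\pi^\vee$ is attached to the stratum $[\fA,a,0,-\beta]$. If $e_0$ is odd, it follows
that $y$ and $-y$ have the same minimal polynomial. Since $y\neq0$ and $p\ne2$, this polynomial is even. So
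$\ell=e_0\deg\varphi_\pi$ is always even, and $2N/\ell$ is odd.

(2) The central character is the determinant of the parameter $\phi$. It is trivial if $\phi$ is symplectic.
Suppose that $\phi$ is orthogonal. In the notation of \S\ref{odd index}, $\vartheta$ occurs in $\phi|_\CP$ with
multiplicity one. It is a nontrivial irreducible representation of a finite $p$-group, so its dimension is odd
and $\vartheta^\vee\not\simeq\vartheta$. Since $\phi$ is self-dual, $\vartheta^\vee$ is a conjugate of
$\vartheta$. Let $\CW_{K_0}$ be the stabilizer of the set $\{\vartheta,\vartheta^\vee\}$. Then $[K:K_0]=2$, the
degree $[K_0:F]$ is odd, and $\phi=\Ind_{K_0/F}\phi_0$, where $\phi_0$ is the subspace
$\vartheta\oplus\vartheta^\vee$.

The two summands are Lagrangian subspaces of odd dimension in the orthogonal space $\phi_0$. The group $\CW_K$
preserves them, and the other elements of $\CW_{K_0}$ exchange them. So $\det\phi_0$ is the quadratic character
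of $K_0^\times$ attached to $K/K_0$. As $\dim\phi_0$ is even, $\det\phi$ is its restriction to $F^\times$. As
$[K_0:F]$ is odd, the map $F^\times/F^{\times2}\to K_0^\times/K_0^{\times2}$ is injective. Both groups have
order $4$, so it is bijective, and $\det\phi\ne1$.
\end{proof}

\begin{thm}
\label{main}
Let $p$ and $N\geq3$ be odd, and let $\pi$ be a self-dual cuspidal representation of $\GL(2N,F)$. Let $e_0$ be
the denominator of its depth.

\textup{(1)} If $e_0\ne N$, then every cuspidal $\pi'\sim_{N-1}\pi$ is isomorphic to $\pi$.

\textup{(2)} If $e_0=N$, there are exactly $(q+1)/2$ isomorphism classes of cuspidal representations
$\pi'\sim_{N-1}\pi$. They are all self-dual, and have the same parity as $\pi$.

\textup{(3)} There are self-dual cuspidal representations of $\GL(2N,F)$ of depth $1/N$ of both parities.
\end{thm}

\begin{proof}
(1) In depth zero we apply Theorem~\ref{zero}. In positive depth the index is odd and $\ell\geq2$, by
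Lemma~\ref{parity}(1). If the index is at least $3$, Theorem~\ref{odd} gives $M(\pi)\leq N-\ell/2\leq N-1$. If
the index is $1$, then $e=e_0\neq N$, so $f\ne2$, and Theorem~\ref{one}(1) applies.

(2) The number $\ell$ is an even multiple of $N$. So the index is $1$, $e=N$ and $f=2$. By
Lemma~\ref{parity}(1), $y^2\in k^\times$, so $k_E^\times/\langle k^\times,y\rangle$ has order $(q+1)/2$. By
Theorem~\ref{one}(2), this is the number of classes $\pi'$, and they have the form $\pi_\xi$.

The types $(\bJ,\Lambda)$ and $(\bJ,\Lambda^\vee)$ both occur in $\pi$. So $\Lambda^\vee\simeq\Lambda^g$ for
some $g$ normalizing $\bJ$. The lattices stable under the maximal compact subgroup $\fo_E^\times J^1$ of $\bJ$
are the $\fp_E^i$, so $g$ normalizes $\fA$. Restricting to $U^a(\fA)$ we get
$g^{-1}\beta g\equiv-\beta\pmod{\fP^{1-a}}$. Hence conjugation by $g$ preserves the subring
$\gr E=(\gr F)[\bb]$ of $\bigoplus_i\fP^i/\fP^{i+1}$, and takes $\bb$ to $-\bb$. It takes $y$ to $-y$, so it
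acts on $k_E$ by $x\mapsto x^q$. As $\xi$ is trivial on $(\gr F)^\times$ and on $\bb$, we get
$\xi^g=\xi^{-1}$. Thus $(\Lambda\otimes\xi)^\vee\simeq(\Lambda\otimes\xi)^g$, and $\pi_\xi$ is self-dual. It has
the same central character as $\pi$, hence the same parity by Lemma~\ref{parity}(2).

(3) Let $\varepsilon\in F$ be a root of unity of order $q-1$. Put $E=F(\sqrt\varepsilon,\Pi)$, where
$\Pi^N=\varpi$, and $\beta=\sqrt\varepsilon/\Pi$. Since $N$ is odd, the residue of
$\varpi\beta^N=\sqrt\varepsilon^{\,N}$ generates $k_E$. So $\beta$ is minimal of degree $2N$, with $a=1$ and
$e=N$. We identify $G$ with $\on{Aut}_F(E)$. Then $\bJ=C\ltimes U^1(\fA)$, where $C$ is generated by $\Pi$ and
the roots of unity of order dividing $q^2-1$. The two characters
\[
\Lambda_\pm(cu)=(\pm1)^{v_E(c)}\psi_\beta(u),\qquad c\in C,\ u\in U^1(\fA),
\]
induce cuspidal representations $\pi_\pm$ of depth $1/N$. The automorphism
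$\sqrt\varepsilon\mapsto-\sqrt\varepsilon$ of $E$ over $F(\Pi)$ is an element of $G$ which normalizes $\bJ$ and
takes $\Lambda_\pm$ to $\Lambda_\pm^{-1}$. So $\pi_\pm$ are self-dual. Since $\tr\beta=0$, the central character
of $\pi_+$ is trivial, while that of $\pi_-$ equals $-1$ at $\varpi$. By Lemma~\ref{parity}(2), $\pi_+$ is
symplectic and $\pi_-$ is orthogonal.
\end{proof}

\subsection{Modifications for $\Sp(2N)$ and $\SO(2N+1)$}
Assume in addition that $F$ has characteristic zero. Let $G_N$ be the split group $\SO(2N+1,F)$ (resp.\
$\Sp(2N,F)$), with a fixed Whittaker datum. The generic cuspidal representations of $G_N$ are in bijection with
the multiplicity-free sums of irreducible symplectic representations of $\CW_F$ of total dimension $2N$ (resp.\
of irreducible orthogonal representations, of total dimension $2N+1$ and trivial determinant). The bijection
preserves the twisted $\gamma$-factors; see~\cite{JS1,CKPS,JS2,Z}. We define $\sim_m$ as before. We call a
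generic cuspidal representation {\em exceptional} if its parameter has an irreducible summand of dimension $2N$
whose depth has denominator $N$.

\begin{thm}
\label{classical}
Let $p$ and $N\geq3$ be odd, and let $\pi$ be a generic cuspidal representation of $G_N$. The number of
isomorphism classes of generic cuspidal representations $\pi'\sim_{N-1}\pi$ is $(q+1)/2$ if $\pi$ is
exceptional, and is $1$ otherwise. Exceptional representations exist for both groups. In particular, the twists
of rank $N$ cannot be omitted from the converse theorem for generic cuspidal representations of $G_N$.
\end{thm}

\begin{proof}
Let $\phi,\phi'$ be the parameters of $\pi\sim_{N-1}\pi'$. A self-dual irreducible $\tau$ occurs in $\phi$ if and
only if $\gamma(s,\phi\otimes\tau,\psi)$ vanishes at $s=0$. So $\phi$ and $\phi'$ have the same summands of
dimension less than $N$. For odd $p$, a self-dual irreducible representation of $\CW_F$ of dimension greater
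than $1$ has even dimension~\cite{P}. Hence any other summand has dimension at least $N+1$, and each parameter
has at most one such summand.

If there is none, then $\phi\simeq\phi'$. Otherwise $\phi=\phi_0\oplus\phi_1$ and $\phi'=\phi_0\oplus\phi_1'$,
where $\phi_1,\phi_1'$ are irreducible of the same dimension $2N'\leq2N$, and $\phi_1\sim_{N-1}\phi_1'$. If
$N'<N$, then $\phi_1\simeq\phi_1'$ by~\cite{Cha,JL}. If $N'=N$, the possible $\phi_1'$ are counted in
Theorem~\ref{main}. Each of them has the same parity and determinant as $\phi_1$, so $\phi_0\oplus\phi_1'$ is
the parameter of a generic cuspidal representation of $G_N$.

Finally, let $\phi_\pm$ be the parameters of the representations $\pi_\pm$ constructed above. Then $\phi_+$
gives an exceptional representation of $\SO(2N+1,F)$, and $\phi_-\oplus\det\phi_-$ gives one of $\Sp(2N,F)$.
\end{proof}

\end{document}
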